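\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\V}{\mathcal V}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal regularization for the wave equation]{Optimal convergence rates in the discrete inverse problem for the 1+1 dimensional wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The speed $c(x)$ in the equation $(\p_t^2-c(x)^2\p_x^2)u=0$, $x>0$, is to be recovered from discretized boundary measurements with noise level $\epsilon$. We determine the optimal worst-case error in every H\"older class $C^s$, $s>0$. For $s\ge1$ it is a power of $\epsilon$, and a direct method attains it with the optimal order of samples. For $s=3$ and error in $C^2$, the known exponents $1/270$ and $1/54$ improve to the sharp values $2/9$ and $1/4$. For $s<1$ the optimal error is logarithmic, and the formula for its exponent changes at $s=1/2$.
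\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the recovery of the speed $c$ in the wave equation
$$(\p_t^2-c(x)^2\p_x^2)u(x,t)=0,\qquad x>0,$$
from finitely many noisy samples of waves observed at $x=0$. The setting is that of Korpela, Lassas and Oksanen \cite{KLO2}. For three times differentiable speeds and noise level $\epsilon$, they reconstructed $c$ in $C^2$ with error $O(\epsilon^{1/270})$ from the response to one source, and with error $O(\epsilon^{1/54})$ from the discretized Neumann-to-Dirichlet map.

Here we find the best possible rate for every degree of smoothness. For speeds in a bounded subset of $C^s$, the optimal error in the supremum norm has the following order.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{one source}&\text{Neumann-to-Dirichlet map}\\ \hline
s\ge1&\epsilon^{s/(s+3/2)}&\epsilon^{s/(s+1)}\\
1/2\le s<1&|\log\epsilon|^{-s/(1-s)}&\text{the same}\\
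0<s<1/2&|\log\epsilon|^{-2s(1+s)/(3(1-s))}&\text{the same}
\end{array}
$$
For $s\ge1$ we also obtain the optimal rates for derivatives of $c$ and the optimal dependence on the number of samples.

The two transitions have different causes. When $s<1$, a layer oscillating at frequency $\Omega$ can damp waves in a narrow band by a factor exponentially small in $\Omega^{1-s}$, and so hide another layer behind it. When $s<1/2$, the hidden layer is dispersive enough to distort the echoes of larger structures that lie still deeper.

For $s\ge1$ our reconstruction is direct in the sense of \cite{KLO2}. It solves linear equations and needs no initial guess. For $s<1$ we prove a sharp stability estimate, so that any admissible speed fitting the data is an optimal reconstruction. We do not give a direct method in that range.

\section{Regularization strategy}

\subsection{The forward map}
We write $C^s$ for the usual H\"older space when $s$ is not an integer, and for $W^{s,\infty}$ when it is. Fix $0<C_0<1<C_1$, $0<L_0<L_1$, $m>1$ and
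$$T>T_0:=L_1/C_0 .$$
For $s>0$ the admissible speeds form the set
$$\V^s=\{c:\ C_0\le c\le C_1,\ \norm{c}_{C^s([0,\infty))}\le m,\ \operatorname{supp}(c-1)\subset[L_0,L_1]\}.$$
Let $u^f$ solve
$$(\p_t^2-c^2\p_x^2)u=0,\qquad \p_xu(0,t)=f(t),\qquad u|_{t=0}=\p_tu|_{t=0}=0 .$$
The Neumann-to-Dirichlet map $\Lambda=\Lambda_c$ sends $f$ to $u^f(0,\cdot)$. It is bounded on $L^2(0,2T)$.

\subsection{Reconstruction from discretized measurements}
Divide $[0,2T)$ into $2N$ equal intervals. Let $\mathcal P^N$ be the space of real functions that are constant on each of them, and let $P^N$ be the orthogonal projection onto $\mathcal P^N$. Let $j$ be an integer with $0\le j<s$. We write $X\asymp X'$ if $X/C\le X'\le CX$, where $C$ depends only on $s$ and the fixed parameters.

\subsubsection{One discrete and noisy measurement}
Let $H$ be the Heaviside function. A measurement is a function $\wt m\in\mathcal P^N$ with
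\begin{equation}\label{model0}
\norm{\wt m-P^N\Lambda_cH}_{L^2(0,2T)}\le\epsilon .
\end{equation}
The smallest error that can be guaranteed is
$$\mathcal M_0(\epsilon,N)=\inf_{\mathcal R}\ \sup\{\norm{\mathcal R\wt m-c}_{C^j}:\ c\in\V^s,\ \wt m\text{ satisfies \eqref{model0}}\},$$
where the infimum is over all maps $\mathcal R:\mathcal P^N\to C^j$.

\begin{theorem}\label{thm1}
Let $s\ge1$. For all sufficiently small $\epsilon\ge0$ and all sufficiently large $N$,
$$\mathcal M_0(\epsilon,N)\asymp\big(\epsilon^{1/(s+3/2)}+N^{-1}\big)^{s-j}.$$
The upper bound is attained by the direct method described below.
\end{theorem}

For $s=3$ and $j=2$, the case of \cite[Theorem 1]{KLO2}, the rate is $\epsilon^{2/9}$. To reach it, $N\gtrsim\epsilon^{-2/9}$ is necessary and sufficient.

\subsubsection{Several discrete and noisy measurements}
Now the datum is a linear operator $\wt\Lambda$ on $\mathcal P^N$ with
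\begin{equation}\label{model1}
\norm{\wt\Lambda-P^N\Lambda_cP^N}_{L^2\to L^2}\le\epsilon .
\end{equation}
Define $\mathcal M_1(\epsilon,N)$ in the same way as $\mathcal M_0$, with \eqref{model1} in place of \eqref{model0}.

\begin{theorem}\label{thm2}
Let $s\ge1$. For all sufficiently small $\epsilon\ge0$ and all sufficiently large $N$,
$$\mathcal M_1(\epsilon,N)\asymp\big(\epsilon^{1/(s+1)}+N^{-1}\big)^{s-j}.$$
The upper bound is attained by the direct method described below.
\end{theorem}

For $s=3$ and $j=2$ this gives the rate $\epsilon^{1/4}$ when $N\gtrsim\epsilon^{-1/4}$, whereas \cite[Theorem 2]{KLO2} gives $\epsilon^{1/54}$ when $N\ge\epsilon^{-4}$. The lower bounds in Theorems \ref{thm1} and \ref{thm2} use only $C^\infty$ speeds, so they also hold for the class in \cite{KLO2}.

To describe the method, let $k=\lceil s\rceil$. Let $h$ be the least positive multiple of $T/N$ with $h^{s+3/2}\ge\epsilon$ in the model \eqref{model0}, or with $h^{s+1}\ge\epsilon$ in the model \eqref{model1}. Let $1_l$ be the indicator function of $[lh,(l+1)h)$, and let $\Delta_h(t)=h^{-2}\max(h-|t|,0)$. Take an even probability density $\eta_0\in C_0^\infty(\R)$ and define $\eta\in C_0^\infty(\R)$ by $\widehat\eta=1-(1-\widehat\eta_0^{\,2})^k$. Then $0\le\widehat\eta\le1$, and the moments of $\eta$ of orders $1,\dots,k$ vanish. Put $\eta_\nu(t)=\nu^{-1}\eta(t/\nu)$ with $\nu=Kh$, where the constant $K$ is fixed in Section \ref{sec:smooth}.

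\begin{enumerate}
\item For $l\ge1$ with $(l+1)h\le2T$, compute, according to the model,
$$d_l=-1-h^{-2}\langle\wt m,1_l-1_{l-1}\rangle\quad\text{or}\quad d_l=-1-h^{-2}\langle\wt\Lambda1_0,1_l\rangle .$$
\item On $[lh,(l+1)h)$, $l\ge1$, let $\wt A$ be the polynomial $Q$ of degree at most $k$ such that $(\Delta_h*Q)(l'h)=d_{l'}$ for $l'=l,\dots,l+k$. Put $\wt A=0$ on $[0,h)$ and extend $\wt A$ as an odd function.
\item For $0<r\le T_0$ solve the linear equation
\begin{equation}\label{kreintilde}
\wt g_r(t)+\frac12\int_{-r}^r(\eta_\nu*\wt A)'(t-t')\,\wt g_r(t')\,dt'=1,\qquad|t|\le r .
\end{equation}
\item Let $\wt\sigma(r)$ be the point of $[1/C_1,1/C_0]$ closest to $\wt g_r(r)^2$, and let $\wt\chi(r)=\int_0^r1/\wt\sigma$. Put $\wt c_0=1/(\wt\sigma\circ\wt\chi^{-1})$ on $[0,L_1]$ and $\wt c_0=1$ elsewhere.
\item Return $\eta_\nu*\wt c_0$.
\end{enumerate}

\subsubsection{Speeds below Lipschitz regularity}
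For $0<s<1$ put
$$\gamma(s)=\frac{s}{1-s}\,\min\Big(1,\frac{2(1+s)}3\Big).$$

\begin{theorem}\label{thm3}
Let $0<s<1$, $j=0$ and $\kappa>0$. For all sufficiently small $\epsilon>0$ and all $N\ge\epsilon^{-\kappa}$,
$$\mathcal M_0(\epsilon,N)\asymp\mathcal M_1(\epsilon,N)\asymp|\log\epsilon|^{-\gamma(s)},$$
with constants that may depend on $\kappa$. The upper bound is attained by any speed in $\V^s$ that satisfies \eqref{model0} or \eqref{model1}, respectively. The lower bound holds for every $N$.
\end{theorem}

\subsection{Previous literature}
The strategies in \cite{KLO1,KLO2} rest on Belishev's Boundary Control method \cite{Bel}. As far as we know, their rates have not been improved. The exponent $1/54$ is still the one used in the recent work \cite{HKLO} on an inverse spectral problem.

Equation \eqref{kreintilde} is a smoothed form of the equation of Krein \cite{Krein} and of Sondhi and Gopinath \cite{SG}. For impedances with a square integrable derivative, the inverse problem is known to be well posed in strong data norms; see Symes \cite{Symes} and Sylvester, Winebrenner and Gylys-Colwell \cite{SWG}. Chen and Rokhlin \cite{CR} obtained convergence rates for smooth media from band-limited data. Our proof for $s\ge1$ combines this classical circle of ideas with numerical differentiation.

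We know of no earlier counterpart of Theorem \ref{thm3}, but several related effects are known. Castro and Zuazua \cite{CZ} showed that observability can fail for H\"older continuous coefficients. Noise amplification in strong gratings is familiar in optics \cite{SF}. Bessonov and Gubkin \cite{BG} showed that the inverse spectral map of Dirac operators with $L^2$ potentials is not uniformly continuous. Exponential instability caused by an obstacle in higher dimensions is proved in \cite{BLOS}.

Three further ideas are borrowed. The cross products of solutions in Section \ref{sec:rough} come from proofs of the Borg--Marchenko theorem, see \cite{Ben}. Formula \eqref{trace} is a trace formula in the spirit of \cite{DT,CR}, and \eqref{sumrule} is a relative of the nonlinear Plancherel identity of \cite{SWG}. Apart from textbook facts, the only result that we use without proof is the theorem of Korotyaev and Mokeev \cite{KM} stated in Section \ref{sec:synth}.

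\subsection{Notations}
Extend $c$ by $1$ to $\R$ and put
$$n=1/c,\qquad\tau(x)=\int_0^xn,\qquad\chi=\tau^{-1},\qquad\sigma=n\circ\chi .$$
Then $\tau(L_1)\le T_0$. We write $F^*(z)=\overline{F(\bar z)}$, and we denote the Poisson integral in the upper half-plane by $\mathsf P$.

We write the equation $u''+z^2n^2u=0$ as a system for a pair $(u,\dot u)$:
\begin{equation}\label{system}
u'=iz\dot u,\qquad\dot u'=izn^2u .
\end{equation}
Three solutions, entire in $z$, are fixed by
$$(\phi,\dot\phi)(0)=(1,-1),\qquad(\vartheta,\dot\vartheta)(0)=(1,1),\qquad\Psi(L_1)=\dot\Psi(L_1)=e^{iz\tau(L_1)} .$$
They satisfy $(\vartheta,\dot\vartheta)(x,z)=(\phi,-\dot\phi)(x,-z)$ and $\vartheta=\phi^*$. Define $a(z)$ and $b(z)$ by $\Psi=a\vartheta+b\phi$. Constancy of the Wronskian gives $aa^*-bb^*=1$.

Let $\Im z\ge0$. Since $\p_x\Re(\dot u\bar u)=-\Im z\,(n^2|u|^2+|\dot u|^2)$, the functions
$$\mu_+=\dot\Psi/\Psi,\qquad\mu_-=-\dot\phi/\phi$$
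are holomorphic and have positive real part. At $x=L_0$ this shows that the reflection coefficient $\rho=b/a$ satisfies $|\rho|<e^{-2L_0\Im z}$. Put
$$\psi=\Psi/a=\vartheta+\rho\phi,\qquad E=\tfrac12(\phi-\dot\phi)=\tfrac12\phi\,(1+\mu_-).$$
Then \eqref{system} and the Wronskian $\phi\dot\psi-\dot\phi\psi=2$ give
\begin{equation}\label{basic}
\mu_\pm'=\pm iz(n^2-\mu_\pm^2),\qquad\phi\psi=\frac2{\mu_++\mu_-},\qquad a=e^{iz\tau(L_1)}E(L_1,z).
\end{equation}
For real $z$ we have $|E|^2\ge|\phi|^2\Re\mu_-=1$.

Consider $\Lambda f$ for all $t>0$, and let $\widehat f(z)=\int_0^\infty f(t)e^{izt}dt$. Then
\begin{equation}\label{laplace}
\widehat{\Lambda f}=\frac{Z}{iz}\,\widehat f,\qquad\widehat{\Lambda H}=\frac Z{z^2},\qquad Z=\frac{1+\rho}{1-\rho}.
\end{equation}
For $\Im z\ge1$ we have $|\rho|\le e^{-2L_0}$. Plancherel's theorem therefore gives
\begin{equation}\label{H1}
\norm{e^{-t}\Lambda H}_{H^1(0,\infty)}\le C
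\end{equation}
and, for two speeds, with norms taken in $L^2(0,2T)$,
\begin{equation}\label{forward}
\begin{aligned}
\norm{\Lambda_1-\Lambda_2}&\le C\norm{(\rho_1-\rho_2)/z}_{L^\infty(\R+i)},\\
\norm{(\Lambda_1-\Lambda_2)H}&\le C\norm{(\rho_1-\rho_2)/z^2}_{L^2(\R+i)} .
\end{aligned}
\end{equation}

Suppose now that the potential $q=\sigma'/(2\sigma)$ is in $L^2$ and is supported in an interval $I$. In the variable $r=\tau(x)$, the functions $V_\pm=\frac12e^{\mp izr}(\sigma^{1/2}u\pm\sigma^{-1/2}\dot u)$ solve
\begin{equation}\label{dirac}
V_\pm'=q\,e^{\mp2izr}V_\mp .
\end{equation}
The matrix $\left(\begin{smallmatrix}a&b^*\\b&a^*\end{smallmatrix}\right)$ maps the value of $(V_+,V_-)$ to the right of $I$ to its value to the left of $I$. The Neumann series of \eqref{dirac} gives $|a|+|b|\le e^{\norm q_{L^1}}$ on $\R$, and
\begin{equation}\label{ab}
a=1+\int_0^{|I|}\alpha(r)e^{2izr}dr,\qquad b=\int_I\beta(r)e^{2izr}dr .
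\end{equation}
Here $\alpha$ is real and bounded, and $\beta=-(\beta_1+\beta_3+\cdots)$, where $\beta_1=q$ and
\begin{equation}\label{series}
\beta_l(r)=\int_{(0,\infty)^{l-1}}q(r_1)\cdots q(r_l)\,d\xi .
\end{equation}
In \eqref{series} the points $r_1,\dots,r_l$ have the successive gaps $\xi_1,\dots,\xi_{l-1}$, and $r_1-r_2+\dots+r_l=r$. By Young's inequality,
\begin{equation}\label{young}
\norm{\beta_l}_{L^p}\le\norm q_{L^p}\norm q_{L^1}^{l-1}.
\end{equation}

\subsection{The proofs of the upper bounds for $s\ge1$}\label{sec:smooth}

\begin{lemma}\label{lem:A}
Let $s\ge1$ and $c\in\V^s$. There is an odd function $A$, vanishing on $[-2L_0,2L_0]$, such that $\norm A_{C^s(-2T,2T)}\le C$ and
\begin{equation}\label{kernel}
\Lambda f(t)=-\int_0^t\big(1+A(t-t')\big)f(t')\,dt' .
\end{equation}
Moreover $A'\in L^2(\R)$, and the Fourier transform of $\delta_0+A'/2$ is $\Re Z$. It is bounded below by a constant $\kappa_0\in(0,1]$ that does not depend on $c$.
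\end{lemma}

\begin{proof}
The equation $\chi'=c\circ\chi$ shows that $\norm q_{C^{s-1}(\R)}\le C$. In \eqref{series} each point $r_{l'}$ equals $r$ plus a function of $\xi$, and the integrand vanishes unless the gaps add up to at most $T_0$. Hence $\norm{\beta_l}_{C^{s-1}}\le C^l/(l-1)!$ and $\norm\beta_{C^{s-1}(\R)}\le C$. Similarly $|\alpha|\le C$.

On $\R$ we have $|\rho|^2=1-|a|^{-2}\le1-1/C$ and $|\rho|\le|b|$. So $Z-1$ lies in the Hardy space $\mathcal H^2$ of the upper half-plane, and it is the transform of a function $A'\in L^2(0,\infty)$. Let $A$ be the odd function with this derivative. Then \eqref{kernel} follows from \eqref{laplace}.

The identity $(a-b)(Z-1)=2b$ is a Volterra convolution equation for $A'$, with bounded kernel and right-hand side $\beta(t/2)$. Thus $A'$ equals $\beta(\cdot/2)$ plus its convolution with a locally bounded function supported in $[0,\infty)$. This gives the regularity and the support of $A$. Finally, $\Re Z=|a-b|^{-2}\ge e^{-2\norm q_{L^1}}$ on $\R$.
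\end{proof}

On $L^2(-r,r)$ define $W_rg=g+\frac12\int_{-r}^rA'(\cdot-t')g(t')dt'$. By Lemma \ref{lem:A}, $W_r\ge\kappa_0$. The next formula is classical \cite{Krein,SG}.

\begin{lemma}\label{lem:krein}
If $W_rg_r=1$, then $g_r(r)^2=\sigma(r)$.
\end{lemma}

\begin{proof}
The function $g_r$ is even and continuous. Let $u$ be the wave that is at rest before the time $-r$ and has $\p_xu(0,t)=-g_r(t)$ for $|t|<r$. In the variable $r'=\tau(x)$, the functions $p=\p_tu$ and $w=-\p_xu$ solve
$$\sigma\p_tp+\p_{r'}w=0,\qquad\p_tw+\sigma\p_{r'}p=0 .$$
The part of $p$ that is even in $t$ and the part of $w$ that is odd in $t$ solve the same system. By \eqref{kernel}, their values at $r'=0$, $|t|<r$, are $W_rg_r=1$ and $0$. Uniqueness for the Cauchy problem in the $r'$ direction gives $p(r',0)=1$ for $r'<r$.

The functions $U_\pm=\frac12(\sigma^{1/2}p\pm\sigma^{-1/2}w)$ satisfy $(\p_{r'}\pm\p_t)U_\pm=qU_\mp$. Hence, on the wave front $t=r'-r$, we have $U_-=0$ and $U_+=g_r(-r)$. At the point $(r,0)$ this reads $\sigma(r)^{1/2}=g_r(-r)$.
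\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm1} and \ref{thm2}]
We show that the error is $O(h^{s-j})$ for small $h$. By \eqref{kernel}, for $l\ge1$,
\begin{equation}\label{cells}
\langle\Lambda H,1_l-1_{l-1}\rangle=\langle\Lambda1_0,1_l\rangle=-h^2\big(1+(\Delta_h*A)(lh)\big).
\end{equation}
Since $1_l\in\mathcal P^N$, the error $|d_l-(\Delta_h*A)(lh)|$ is at most $\sqrt2\,\epsilon h^{-3/2}$ in the first model and at most $\epsilon h^{-1}$ in the second. In both cases it is at most $2h^s$.

Convolution with $\Delta_h$ is a bijection on the polynomials of degree at most $k$. So step (2) is well defined and exact on such polynomials, and by scaling its bound is independent of $h$. Comparing $A$ with its Taylor polynomials, we get
$$|\wt A(t)-A(t)|\le Ch^s,\qquad|t|\le T+T_0 .$$

Let $\wt W_r$ be the operator in \eqref{kreintilde}, and split its kernel as
$$\wt k:=(\eta_\nu*\wt A)'=\eta_\nu*A'+\eta_\nu'*(\wt A-A).$$
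The identity together with the first term has the symbol $1-\widehat\eta_\nu+\widehat\eta_\nu\Re Z\ge\kappa_0$. The second term is at most $Ch^s/\nu\le C/K$ on $[-2T_0,2T_0]$. We fix $K$ so large that $\wt W_r\ge\kappa_0/2$ for all $r\le T_0$. On $[-2T_0,2T_0]$ we then have $|\wt k|\le C$ and $|\eta_\nu*\wt A-A|\le Ch^s$.

It follows that $\wt g_r$ is bounded in $L^2$, and by \eqref{kreintilde} also in $L^\infty$. Differentiating \eqref{kreintilde} gives
$$\wt W_r\wt g_r'=\tfrac12\big(\wt k(\cdot-r)\wt g_r(r)-\wt k(\cdot+r)\wt g_r(-r)\big),$$
so $\norm{\wt g_r'}_{L^2}\le C$. An integration by parts now shows that
$$W_r(g_r-\wt g_r)=\frac12\int_{-r}^r(\eta_\nu*\wt A-A)'(\cdot-t')\,\wt g_r(t')\,dt'$$
is $O(h^s)$ uniformly. Therefore $g_r-\wt g_r$ is $O(h^s)$ in $L^2$, and by the same equation also in $L^\infty$.

By Lemma \ref{lem:krein}, $|\wt\sigma-\sigma|+|\wt\chi-\chi|\le Ch^s$ on $(0,T_0]$. As $\wt\chi(T_0)\ge L_1$, every $x\in[0,L_1]$ has the form $\wt\chi(r)$. Since $c$ is Lipschitz,
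$$|\wt c_0(x)-c(x)|\le|1/\wt\sigma(r)-1/\sigma(r)|+|c(\chi(r))-c(\wt\chi(r))|\le Ch^s .$$
Finally, both $\eta_\nu*(\wt c_0-c)$ and $\eta_\nu*c-c$ are $O(h^{s-j})$ in $C^j$.
\end{proof}

\subsection{The proof of the upper bound for $s<1$}\label{sec:rough}
In this section $0<s<1$. We start with estimates for a single speed.

\begin{lemma}\label{lem:wkb}
Let $c\in\V^s$, $\lambda\ge1$, $|\Re z|\le\lambda$, $|\Im z|\le\lambda$ and $x,x'\in\R$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{system} satisfies
$$|(u,\dot u)(x')|\le|(u,\dot u)(x)|\exp\big(|\Im z|\,|\tau(x')-\tau(x)|+C\lambda^{1-s}\big).$$
\item[(ii)] If $\Im z\ge0$, then
$$\log\Big|\frac{E(x',z)}{E(x,z)}\Big|=\Im z\,(\tau(x')-\tau(x))+O\big(1+\lambda^{1-s}\min(1,|x'-x|)\big).$$
\item[(iii)] We have $\mu_\pm(x,i\lambda)\in[1/C_1,1/C_0]$, and $|\mu_\pm(x,z)-n(x)|\le C\lambda^{1-s}/\Im z$ if $\Im z>0$.
\item[(iv)] In the upper half-plane, $\log|E(x,z)|=\tau(x)\Im z+\mathsf P[\log|E(x,\cdot)|](z)$. Moreover,
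$$0\le\frac1\lambda\int_{-\lambda}^\lambda\log|E(x,t)|\,dt\le C(1+\lambda^{1-2s}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_\lambda$ be a mollification of $n$ at scale $1/\lambda$ with a nonnegative kernel. Then $|n-n_\lambda|\le C\lambda^{-s}$ and $|n_\lambda'|\le C\lambda^{1-s}$. The functions $U_\pm=n_\lambda^{1/2}u\pm n_\lambda^{-1/2}\dot u$ satisfy
$$U_\pm'=\pm iznU_\pm+O(\lambda^{1-s})(|U_+|+|U_-|),$$
and the error term vanishes outside a fixed bounded interval. Gronwall's inequality gives (i).

Let $u=\phi$ and $\Im z\ge0$. Since $\Re\mu_->0$, we have $|U_+|\le|U_-|\asymp|E|$. Hence $U_-'/U_-=-izn+O(\lambda^{1-s})$, which gives (ii).

The first claim of (iii) follows from the Riccati equations in \eqref{basic}, which are real for $z=i\lambda$. For the second we may assume that $\lambda$ is large. The ratio $f=U_+/U_-=(n_\lambda-\mu_-)/(n_\lambda+\mu_-)$ vanishes far to the left and satisfies $f'=2iznf+O(\lambda^{1-s})$. Thus $|f|\le C\lambda^{1-s}/\Im z$. This proves the claim for $\mu_-$ when $\Im z\ge Y:=2C\lambda^{1-s}$. For $0<y<Y$, the Schwarz--Pick lemma gives $|\mu_-(x,t+iy)|\le(Y/y)|\mu_-(x,t+iY)|\le CY/y$, which suffices. The proof for $\mu_+$ is symmetric.

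By (ii), the harmonic function $\log|E(x,z)|-\tau(x)\Im z$ is $O(1+|z|^{1-s})$. So it is the Poisson integral of its boundary values, and these are nonnegative. It remains to bound it at $z=i\lambda$. We may assume that $x\in[0,L_1]$, since it is constant in $x$ on either side of this interval. At $z=i\lambda$ we have $\log\phi=\lambda\int_0^x\mu_-$, and the Riccati equation gives
$$\lambda\int_0^x(\mu_--n)=-\frac12\log\mu_-(x)+\frac\lambda2\int_0^x\frac{(n-\mu_-)^2}{\mu_-}.$$
By (iii) this is $O(1+\lambda^{1-2s})$.
\end{proof}

For the rest of this section let $c_1,c_2\in\V^s$ satisfy
\begin{equation}\label{close}
\norm{(\Lambda_1-\Lambda_2)H}_{L^2(0,2T)}\le\epsilon,
\end{equation}
where $\epsilon$ is small. The subscripts $1$ and $2$ refer to these speeds.

\begin{proposition}\label{prop:rho}
There is $\Omega\asymp|\log\epsilon|^{1/(1-s)}$ such that
\begin{equation}\label{tiny}
|\rho_1(z)-\rho_2(z)|\,|(\phi_l,\dot\phi_l)(x,z)|^2\le\Omega^{-2},\qquad l=1,2,
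\end{equation}
whenever $|\Re z|\le\Omega$, $0\le\Im z\le1$ and $|x|\le C$. For real $z$ no bound on $x$ is needed.
\end{proposition}

\begin{proof}
Write $\epsilon=e^{-2TY}$ and let $\Omega^{1-s}=\kappa_1Y$, where $\kappa_1$ is a small constant. We work in the rectangle $|\Re z|\le2\Omega$, $|\Im z|\le Y$. The symbol $\Xi$ stands for any factor of size $e^{C\Omega^{1-s}}$. For $\Im z\ge0$, Lemma \ref{lem:wkb}(i),(ii) and \eqref{basic} give
$$|a_l|+|a_l|^{-1}+|b_l|\le\Xi,\qquad|a_l^*|+|b_l^*|\le\Xi e^{2T_0\Im z}.$$
By \eqref{laplace}, \eqref{H1} and \eqref{close}, on the line $\Im z=Y$ we have
$$|\rho_1-\rho_2|\le2|Z_1-Z_2|\le C|z|^2e^{-2TY}.$$

The function $D=a_2b_1-a_1b_2=a_1a_2(\rho_1-\rho_2)$ is entire. Since $a^*=1/a+\rho b^*$,
$$D^*=b_1^*/a_2-b_2^*/a_1+(\rho_2-\rho_1)b_1^*b_2^* .$$
Thus $|D|\le\Xi e^{-2TY}$ on the top side of the rectangle and $|D|\le\Xi e^{2T_0Y}$ on the bottom side. So the subharmonic function $\log|D|+(T+T_0)\Im z$ is at most $C\Omega^{1-s}-(T-T_0)Y$ on both horizontal sides. On the vertical sides it is at most $CY$.

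Since $\Omega/Y\to\infty$ as $\epsilon\to0$, the harmonic measure of the vertical sides tends to zero uniformly in $|\Re z|\le\Omega$. Hence $|\rho_1-\rho_2|\le\Xi e^{-(T-T_0)Y/2}$ for $|\Re z|\le\Omega$, $0\le\Im z\le1$. By Lemma \ref{lem:wkb}(i), the second factor in \eqref{tiny} is at most $\Xi$. Now choose $\kappa_1$ small.
\end{proof}

For $x_1,x_2\in\R$ define
$$G_{ll'}(z)=\phi_l(x_l,z)\psi_{l'}(x_{l'},z),\qquad v(z)=\log|E_1(x_1,z)/E_2(x_2,z)| .$$
Let $Q_R$ be the rectangle $|\Re z|\le3R$, $0\le\Im z\le R$. We write $\mathcal O_R(1)$ for a function whose absolute value has integral at most $CR$ over each horizontal section of $Q_R$. The next lemma says that, up to such an error, the positive part $v^+$ extends to an even subharmonic function across the real axis.

\begin{lemma}\label{lem:reflect}
Let $x_1,x_2\in\R$ and $1\le R\le\Omega/4$. There is a function $f$, holomorphic in $|\Re z|<4R$, such that $|f(\bar z)|=|f(z)|$ and, in $Q_R$,
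$$|G_{12}-f|\le CR/\Im z,\qquad\log^+|f|=v^++\mathcal O_R(1).$$
\end{lemma}

\begin{proof}
Suppose that $F$ is holomorphic in the upper half-plane, $\Re F\ge0$ and $|F(iR)|\le C$. Then
\begin{equation}\label{herglotz}
\int_{-4R}^{4R}\Re F(t)\,dt\le CR,\qquad\log^+|F|=\mathcal O_R(1).
\end{equation}
This follows from the Poisson representation of the nonnegative harmonic functions $\Re F$ and $\Re F^{1/2}\ge|F|^{1/2}/\sqrt2$. By \eqref{basic} and Lemma \ref{lem:wkb}(iii), it applies to $G_{ll}$, to $1+\mu_{-,l}$ and to their reciprocals. Since $\phi=2E/(1+\mu_-)$, we obtain
$$\log|G_{12}|=\log|\phi_1/\phi_2|+\log|G_{22}|=v+\mathcal O_R(1).$$

For real $z$ we have $\Re G_{12}=\Re(\phi_1\bar\phi_2+\rho_2\phi_1\phi_2)$. As a real bilinear form in $(\phi_1,\phi_2)$, this expression is symmetric. It is positive semidefinite because $|\rho_2|\le1$. Therefore
$$2|\Re G_{12}|\le\Re G_{11}+\Re G_{22}+|\rho_1-\rho_2||\phi_1|^2 .$$
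By \eqref{tiny} and \eqref{herglotz}, $\int_{-4R}^{4R}|\Re G_{12}|\le CR$. Put
$$\mathcal C(z)=\frac1{\pi i}\int_{-4R}^{4R}\frac{\Re G_{12}(t)}{t-z}\,dt,\qquad f=G_{12}-\mathcal C .$$
Then $\Re f$ vanishes on $(-4R,4R)$, so $f$ extends by reflection. We have $|\mathcal C|\le CR/\Im z$. Also, $\mathcal C$ is the difference of two functions to which \eqref{herglotz} applies, so $\log^+|\mathcal C|=\mathcal O_R(1)$. The claims follow.
\end{proof}

Now put
$$\omega=\tfrac14\,\Omega^{\min(1,\,2(1+s)/3)},$$
and fix $x_1\in[0,L_1]$. By Lemma \ref{lem:wkb}(ii) and continuity, there is $x_2$ with $|x_2|\le C$ such that $v(i\omega)=0$.

\begin{proposition}\label{prop:G}
For these points, $|G_{12}(z)|+|G_{21}(z)|\le C\omega/\Im z$ whenever $|z|\le\omega/2$ and $\Im z>0$.
\end{proposition}

\begin{proof}
Define
$$\mathcal N=\omega^3\int_\R\frac{|v(t)|\,dt}{(\omega+|t|)^4},\qquad\mathcal N_R=\mathcal N\,(R/\omega)^3\quad\text{for }R\ge\omega .$$
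By Lemma \ref{lem:wkb}(iv), $\mathcal N$ is finite. The main task is to show that $\mathcal N\le C$.

\emph{Step 1: the boundary values control $v$.} Lemma \ref{lem:wkb}(iv) and $v(i\omega)=0$ give
$$v(z)=\frac{\Im z}\pi\int_\R v(t)\Big(\frac1{|t-z|^2}-\frac1{t^2+\omega^2}\Big)dt .$$
Let $z\in Q_R$. The function $v$ is even on $\R$, and for $|t|>8R$ the even part of the bracket is $O(R^2/t^4)$. For $|t|\le8R$ we have $(t^2+\omega^2)^{-1}\le CR^2(\omega+|t|)^{-4}$. Hence
$$v=\mathsf P[1_{[-8R,8R]}v]+O(\mathcal N_R)\quad\text{in }Q_R .$$
Since $\int_{-8R}^{8R}|v|\le CR\mathcal N_R$, it follows that in $Q_R$
\begin{equation}\label{inside}
v=\mathcal N_R\,\mathcal O_R(1),\qquad|v(z)|\le C_*R\mathcal N_R/\Im z .
\end{equation}

\emph{Step 2: the boundary values are smaller than \eqref{inside} suggests.} We claim that for $\omega\le R\le\Omega/4$,
\begin{equation}\label{boundary}
\frac1R\int_{-R}^R|v(t)|\,dt\le C\mathcal E_R,\qquad\text{where }\mathcal E_R=1+R^{-s/2}\mathcal N_R .
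\end{equation}
Let $Y=R^{1-s/4}$ and $\ell=C_*R\mathcal N_R/Y^2$. Move $x_2$ to the right by the travel time $\ell$, and let $v_\ell$ be the resulting function $v$. Since $\ell R^{1-s}=C_*R^{-s/2}\mathcal N_R$, Lemma \ref{lem:wkb}(ii) gives
$$v_\ell=v-\ell\Im z+O(\mathcal E_R)\quad\text{in }Q_R .$$
In particular $v_\ell^+\le|v|+C\mathcal E_R$. By \eqref{inside} and the choice of $\ell$, we also have $v_\ell^+\le C\mathcal E_R$ on the section $\Im z=Y$.

Let $f$ be given by Lemma \ref{lem:reflect} for the new pair of points. Take a nonnegative $\zeta\in C_0^\infty(-3,3)$ that equals $1$ on $[-1,1]$, and put
$$I(y)=\frac1R\int\zeta(t/R)\log^+|f(t+iy)|\,dt .$$
Then $I$ is even and $I(Y)\le C\mathcal E_R$. Since $\log^+|f|$ is subharmonic, \eqref{inside} gives, in the sense of distributions on $|y|<Y$,
$$I''(y)\ge-\frac1{R^3}\int\zeta''(t/R)\log^+|f(t+iy)|\,dt\ge-CR^{-2}(\mathcal E_R+\mathcal N_R).$$
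An even convex function is smallest at the origin. Hence
$$I(0)\le I(Y)+C(Y/R)^2(\mathcal E_R+\mathcal N_R)\le C\mathcal E_R .$$
On the real axis $v=v_\ell+O(\mathcal E_R)$, so this proves \eqref{boundary} for $v^+$. Exchanging the two speeds replaces $v$ by $-v$ and completes the proof of \eqref{boundary}.

\emph{Step 3: conclusion.} We sum over $R=\omega,2\omega,4\omega,\dots$, using \eqref{boundary} for $R\le\Omega/4$ and Lemma \ref{lem:wkb}(iv) for larger $R$. This gives
$$\mathcal N\le C\sum_R\Big(\frac\omega R\Big)^3\frac1R\int_{-R}^R|v|\le C+C\omega^{-s/2}\mathcal N+C\Big(\frac\omega\Omega\Big)^3(1+\Omega^{1-2s}).$$
The last term is bounded by the choice of $\omega$. For small $\epsilon$ the middle term can be absorbed, and so $\mathcal N\le C$.

Apply Lemma \ref{lem:reflect} to the original points with $R=\omega$. By \eqref{inside}, the subharmonic function $\log^+|f|$ has bounded mean over the union of $Q_\omega$ and its mirror image. Hence $|f|\le C$ for $|z|\le\omega/2$. This proves the bound for $G_{12}$, and the bound for $G_{21}$ is symmetric.
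\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm3}]
We first show that \eqref{close} implies
\begin{equation}\label{stability}
\norm{c_1-c_2}_{L^\infty}\le C\omega^{-s}\le C|\log\epsilon|^{-\gamma(s)} .
\end{equation}
Evaluate all functions with the subscript $l$ at $x_l$, and define
\begin{align*}
F_1&=(\psi_1\phi_2-\phi_1\psi_2)/z=(G_{21}-G_{12})/z,\\
F_2&=n_1(\phi_1\dot\psi_2-\psi_1\dot\phi_2)-n_2(\dot\psi_1\phi_2-\dot\phi_1\psi_2)\\
&=G_{12}(n_1\mu_{+,2}-n_2\mu_{-,1})+G_{21}(n_1\mu_{-,2}-n_2\mu_{+,1}).
\end{align*}
Let $\Gamma$ be the upper half of the circle $|z|=\omega/2$. Proposition \ref{prop:G} and Lemma \ref{lem:wkb}(iii) give
\begin{equation}\label{Fbounds}
|F_1|\le C/\Im z,\qquad|F_2|\le C\omega^{2-s}/(\Im z)^2\qquad\text{on }\Gamma .
\end{equation}

Let $F_1^\circ$ and $F_2^\circ$ be defined by the first expressions for $F_1$ and $F_2$, with $\vartheta$ in place of $\psi$. They are entire and even, and
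$$F_1^\circ(0)=2i(x_1-x_2),\qquad F_2^\circ(0)=2(n_1(x_1)-n_2(x_2)).$$
Put $w(z)=(1-4z^2/\omega^2)^2$, so that $|w|\le C(\Im z/\omega)^2$ on $\Gamma$. By Cauchy's formula and evenness,
$$F_l^\circ(0)=\frac1{\pi i}\int_\Gamma F_l^\circ(z)\,w(z)\,\frac{dz}z .$$
The differences $z(F_1-F_1^\circ)$ and $F_2-F_2^\circ$ equal $\rho_1-\rho_2$ times bilinear expressions in $(\phi_1,\dot\phi_1)$ and $(\phi_2,\dot\phi_2)$ with bounded coefficients. In the integral of $(F_l-F_l^\circ)w/z$ we deform $\Gamma$ to the segment $[-\omega/2,\omega/2]$, indented along the upper unit semicircle. By \eqref{tiny}, this integral is $O(1/\Omega)$. Thus \eqref{Fbounds} yields
$$|x_1-x_2|\le C/\omega,\qquad|n_1(x_1)-n_2(x_2)|\le C\omega^{-s}.$$
Since $n_2\in C^s$ and $x_1\in[0,L_1]$ was arbitrary, \eqref{stability} follows.

Now let $c$ and $\wt c$ in $\V^s$ both satisfy \eqref{model0} with the same $\wt m$. By \eqref{H1},
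$$\norm{(\Lambda_c-\Lambda_{\wt c})H}_{L^2(0,2T)}\le2\epsilon+C/N\le C\epsilon^{\min(1,\kappa)},$$
and \eqref{stability} applies. The model \eqref{model1} reduces to this case, because $\wt m=\wt\Lambda H$ satisfies \eqref{model0} with noise level $\sqrt{2T}\epsilon$.
\end{proof}

\section{Examples showing that the rates are optimal}

If the exact data of $c_1,c_2\in\V^s$ differ by at most $\epsilon$, then one measurement is compatible with both speeds. The error of any reconstruction is then at least $\frac12\norm{c_1-c_2}_{C^j}$ for one of them. In each regime we construct such a pair. Below, $\theta>0$ is a small constant.

\subsection{Smooth bumps}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm1} and \ref{thm2}]
Fix an odd nonzero $\varphi\in C_0^\infty(-1,1)$, and let $r_0=(L_0+L_1)/2$. For small $h$ define a speed $c$ by
$$\sigma(r)=\exp\big(2\theta h^s\varphi((r-r_0)/h)\big).$$
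Then $c\in\V^s$. The function $c-1$ has size $h^s$ and is supported in an interval of length $O(h)$, so $\norm{c-1}_{C^j}\ge h^{s-j}/C$.

The potential satisfies $\norm q_{L^1}\le Ch^s$ and $\int q=\int rq=0$. Also $\int\beta=b(0)=-\sinh\int q=0$, and $\norm{\beta+q}_{L^1}\le Ch^{3s}$ by \eqref{young}. Hence on the line $\Im z=1$,
$$|\rho|\le2|b|\le Ch^s\min(1,|hz|^2)+Ch^{3s+1}|z| .$$
We compare $c$ with the constant speed $1$, for which $\rho=0$. By \eqref{forward}, the operators $\Lambda$ differ by $O(h^{s+1})$ and the functions $\Lambda H$ differ by $O(h^{s+3/2})$. Choosing $h$ to be a small multiple of $\epsilon^{1/(s+1)}$ or of $\epsilon^{1/(s+3/2)}$ gives the lower bounds in terms of $\epsilon$.

Next let $h=(L_1-L_0)/(4N+2)$ and
$$c_\xi(x)=1+\theta h^s\sum_{l=1}^{2N+1}\xi_l\,\varphi\Big(\frac{x-L_0}h-2l+1\Big),\qquad\max_l|\xi_l|=1 .$$
These speeds lie in $\V^s$. By \eqref{forward}, the map $\xi\mapsto P^N\Lambda_{c_\xi}H$ is continuous from a $2N$-sphere to a space of dimension $2N$. By the Borsuk--Ulam theorem, it takes the same value at some $\xi$ and $-\xi$. By time invariance, $P^N\Lambda H$ determines $P^N\Lambda P^N$. So $c_\xi$ and $c_{-\xi}$ have the same exact data in both models, while $\norm{c_\xi-c_{-\xi}}_{C^j}\ge N^{j-s}/C$.
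\end{proof}

\subsection{Speeds with a prescribed coefficient $b$}\label{sec:synth}
From now on $0<s<1$. We use the following result of Korotyaev and Mokeev \cite{KM} (Theorem 3.14 there, in its version for compactly supported potentials).

\smallskip
\emph{For each compact interval $I$, the map $q\mapsto\beta$ defined by \eqref{dirac} and \eqref{ab} is a bijection of $L^2(I;\R)$ onto itself.}
\smallskip

They treat complex potentials. The real case follows, because conjugating $q$ conjugates $\beta$.

Let $I\subset(0,\infty)$ and $b(0)=0$. Then $\int q=0$, so $\sigma=\exp(2\int_0^rq)$ defines a speed with $c-1$ compactly supported. Here $L_1$ in the definition of $\Psi$ may be replaced by any point to the right of this support. The function $a$ has no zeros in the closed upper half-plane and tends to $1$ at infinity there. Hence $\log a\in\mathcal H^2$ and
\begin{equation}\label{outer}
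\log a(z)=\frac1{\pi i}\int_\R\frac{\log|a(t)|}{t-z}\,dt,\qquad|a(t)|^2=1+|b(t)|^2 .
\end{equation}
For $0\le p<1$ put
$$J_p(b)=\int_\R\min(1,|b(t)|)\,\frac{1+|t|^p}{|t|}\,dt .$$

\begin{lemma}\label{lem:synth}
Let $c$ be the speed determined by $b$.
\begin{enumerate}
\item[(i)] If $J_s(b)$ is small, then $\norm{c-1}_{L^\infty}\le CJ_0(b)$ and $\norm{c-1}_{C^s}\le CJ_s(b)$.
\item[(ii)] We have
\begin{equation}\label{sumrule}
\int_\R(n-1)^2dx=\frac2\pi\int_\R\frac{\log|a(t)|}{t^2}\,dt .
\end{equation}
\item[(iii)] If $\norm\beta_{L^1}$ is small, then $\norm{q+\beta}_{L^1}\le C\norm\beta_{L^1}^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $F_\pm=(\mu_\pm-1)/(\mu_\pm+1)$ are bounded by $1$ in the upper half-plane and vanish at $z=0$. For real $t$ put $D=F_+-\overline{F_-}$. Since $\overline{\mu_-}=\dot\vartheta/\vartheta$ and $\psi=\vartheta+\rho\phi$, we have
$$|\mu_+-\overline{\mu_-}|=\frac{2|\rho|}{|\phi\psi|}=|\rho|\,|\mu_++\mu_-| .$$
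Consequently $|D|=|\rho|\,|1-F_+F_-|\le2\min(1,|b|)$. By the residue theorem,
$$\int_\R D(x,t)\frac{y^2\,dt}{t(t^2+y^2)}=-\pi i\,\big(F_+(x,iy)+F_-(x,iy)\big).$$
Since $q\in L^2$, we have $n\in C^{1/2}$. So Lemma \ref{lem:wkb}(iii) shows that $\mu_\pm(x,iy)\to n(x)$ as $y\to\infty$. Therefore
\begin{equation}\label{trace}
\frac{n(x)-1}{n(x)+1}=\frac i{2\pi}\int_\R D(x,t)\,\frac{dt}t .
\end{equation}
This gives the first bound, and in particular $n\le2$. By \eqref{basic}, both $F_+$ and $\overline{F_-}$ solve
$$F'=\tfrac{it}2\big(n^2(1-F)^2-(1+F)^2\big).$$
Hence $|\p_xD|\le C|t||D|$, and so $|D(x,t)-D(x',t)|\le C\min(1,|b(t)|)\,|t|^s|x-x'|^s$. Inserting this in \eqref{trace} gives the second bound.

(ii) By \eqref{system} and \eqref{basic}, $a(z)=1-\frac{iz}2\int(n-1)^2dx+O(z^2)$ near $z=0$. Put $z=iy$ in \eqref{outer}, divide by $y$ and let $y\to0$.

(iii) Consider the potentials supported in $I$ with $\norm q_{L^p}\le2\norm\beta_{L^p}$ for $p=1,2$. By \eqref{young} and its multilinear version, the map $q\mapsto-\beta-\beta_3-\beta_5-\cdots$ preserves this set and is a contraction in $L^1$. Its fixed point is the required potential, and \eqref{young} gives the estimate.
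\end{proof}

\subsection{A hidden grating}\label{sec:grating}
Let $\ell=(L_1-L_0)/10$, let $k$ be a large even integer, and define $\Omega$ by $k=\theta\Omega^{1-s}$. Put
$$S(z)=\Big(\frac{\sin(\ell z/k)}{\ell z/k}\Big)^k,\qquad b(z)=i2^ke^{2iz(L_0+\ell)}\big(S(z-\Omega)-S(z+\Omega)\big).$$
Then $b(0)=0$. By the Paley--Wiener theorem, $b$ has the form \eqref{ab} with a real $\beta$ supported in $L_0+[\ell/2,3\ell/2]$. Write $d(t)=\big||t|-\Omega\big|$. For real $t$,
\begin{equation}\label{bsize}
|b(t)|\le2^k\min\Big(1,\Big(\frac k{\ell d(t)}\Big)^k\Big),\qquad|b(t)|\ge(3/2)^k\ \text{ if }d(t)\le k/\ell .
\end{equation}
Cauchy's estimates give also $|b(t)|\le e^{-k}|t|$ for $|t|\le1$. So $b$ is exponentially small outside the two intervals $d(t)\le4k/\ell$, and
$$J_0(b)\le Ck/\Omega,\qquad J_s(b)\le Ck\Omega^{s-1}=C\theta .$$

Let $\delta=(4/5)^k$, and let $g$ be the coefficient $a$ that corresponds to $\delta b$. Then $|g|^2=1+\delta^2|b|^2$ on $\R$, and \eqref{bsize} gives
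\begin{equation}\label{gsize}
0\le\log|g|\le\min(Ck,|b|^2),\qquad\log|g(t)|\ge k\log(6/5)\ \text{ if }d(t)\le k/\ell .
\end{equation}
Put $\wt b=gb$. By \eqref{ab}, it corresponds to a potential supported in $L_0+[\ell/2,5\ell/2]$, and $J_p(\wt b)\le2J_p(b)$. Let $c,q,a,\rho$ and $\wt c,\wt q,\wt a,\wt\rho$ be the objects determined by $b$ and by $\wt b$. By Lemma \ref{lem:synth}(i), we may fix $\theta$ so small that $c,\wt c\in\V^s$ for large $k$. Both speeds differ from $1$ by $O(k/\Omega)$.

The point of the construction is that $\wt a$ is very close to $ag$. On $\R$,
$$1\le\Big|\frac{ag}{\wt a}\Big|^2=1+\frac{\delta^2|b|^2}{1+|gb|^2}\le1+\delta^2\min(1,|b|^2).$$
By \eqref{outer} and the boundedness of the Hilbert transform on $L^2$, it follows for large $k$ that
\begin{equation}\label{hidden}
\norm{ag/\wt a-1}_{L^2(\R)}\le C\delta^2\sqrt k\le\delta .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm3} for $s\ge1/2$]
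We have $\wt\rho=\rho\,ag/\wt a$, so \eqref{hidden} gives $\norm{\wt\rho-\rho}_{\mathcal H^2}\le C\delta$. By \eqref{forward}, the data of $c$ and $\wt c$ differ by $O(\delta)$ in both models. On the other hand, $|\wt a/a|\ge\max(1,|g|/2)$ on $\R$. Hence \eqref{sumrule} and \eqref{gsize} give
$$\frac{k^2}{C\Omega^2}\le\int\big((\wt n-1)^2-(n-1)^2\big)dx\le C\,\frac k\Omega\,\norm{\wt n-n}_{L^\infty}.$$
Thus $\norm{\wt c-c}_{L^\infty}\ge k/(C\Omega)\asymp k^{-s/(1-s)}$. It remains to choose $k\asymp|\log\epsilon|$ so that $C\delta\le\epsilon$.
\end{proof}

\subsection{Dispersion behind the grating}
For $s<1/2$ we place a bump behind each of the two gratings. The bumps will have different heights, but their echoes will be almost the same.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm3} for $s<1/2$]
We keep the notation of Section \ref{sec:grating}. Let $K$ be a large constant and put
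$$\omega=K(\Omega^4/k^2)^{1/3}\asymp\Omega^{2(1+s)/3}.$$
The symbol $o$ refers to $k\to\infty$ with $\theta$ and $K$ fixed. Since $s<1/2$, we have $\omega=o(\Omega)$. Take an even nonnegative $\varphi\in C_0^\infty(-1,1)$ with integral $1$, and define
$$B_0(t)=i\theta\omega^{-s-1}\,t\,\varphi(t/\omega),\qquad B=B_0*S\Big/\!\int_\R S .$$
The function $B$ is odd and entire, of exponential type at most $\ell$. With $r_0=L_0+5\ell$, put
$$b_1=e^{2izr_0}Bgg^*,\qquad b_2=e^{2izr_0}Bg^2 .$$
These functions vanish at $0$ and correspond to real potentials $q_1,q_2$ supported in $r_0+[-3\ell/2,5\ell/2]$. We shall show that the speeds $c^{(1)}$ and $c^{(2)}$ with the potentials $q+q_1$ and $\wt q+q_2$ form the required pair.

\emph{Step 1: the speeds are admissible.} For $|t|\ge\Omega/2$ we have $|b_l(t)|\le C4^k\omega\,(2k/(\ell|t|))^k$, which is $O(e^{-k})$ in $L^1\cap L^\infty$. For $|t|\le\Omega/2$ we have $|g|\le2$. Moreover,
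$$|B(t)|\le C\theta\omega^{-s}\min(1,|t|/\omega),\qquad\norm B_{L^1}\le C\theta\omega^{1-s}.$$
Hence $J_s(b_l)\le C\theta$, and $|\rho_l|\le|b_l|\le1/2$ on $\R$. The function $c^{(l)}-1$ is the sum of the perturbation due to the grating and a translate of the perturbation due to the bump. By Lemma \ref{lem:synth}(i), $c^{(l)}\in\V^s$ if $\theta$ is small.

\emph{Step 2: the data are close.} On $\R$ we have $|b_1|=|b_2|$. So $a_1=a_2$ by \eqref{outer}, and $\rho_2=\rho_1g/g^*$. Multiplying the transfer matrices, we find the reflection coefficients
$$\rho^{(1)}=\frac{b+a^*\rho_1}{a+b^*\rho_1}=\frac{\wt b+(ag)^*\rho_2}{ag+\wt b^*\rho_2},\qquad\rho^{(2)}=\frac{\wt b+\wt a^*\rho_2}{\wt a+\wt b^*\rho_2}.$$
On $\R$ we have $|\wt b|\le|\wt a|\le|ag|$ and $|\rho_2|\le1/2$. Therefore $|\rho^{(1)}-\rho^{(2)}|\le C|ag/\wt a-1|$. By \eqref{hidden} and \eqref{forward}, the data differ by $O(\delta)$ in both models.

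\emph{Step 3: the speeds are far apart.} For $|t|\le\Omega/4$ put
$$\Theta(t)=-\frac1\pi\int_{|t'|>\Omega/2}\frac{\log|g(t')|}{t'-t}\,dt' .$$
By \eqref{outer}, \eqref{bsize} and \eqref{gsize}, we have $\log g=i\Theta+O(e^{-k})$ in $L^2(-\Omega/4,\Omega/4)$. The function $\Theta$ is odd, and
\begin{equation}\label{cubic}
-\Theta'''(t)=\frac6\pi\int_{|t'|>\Omega/2}\frac{\log|g(t')|}{(t'-t)^4}\,dt'\asymp\frac{k^2}{\Omega^4}=\frac{K^3}{\omega^3}.
\end{equation}
The even probability density $S/\int S$ has variance $O(k)$, by Laplace's method. Thus
$$\norm{B-B_0}_{L^2}\le Ck\norm{B_0''}_{L^2}\le Ck\omega^{-s-3/2}=o(\omega^{-s}).$$
Put $\Theta_1=0$ and $\Theta_2=2\Theta$. The preceding estimates show that $e^{-2itr_0}b_l=B_0e^{i\Theta_l}+o(\omega^{-s})$ in $L^2(\R)$. Let $\beta^{(l)}$ be the kernel of $b_l$ in \eqref{ab}. By Plancherel's theorem,
$$\beta^{(l)}(r_0+\cdot)=p_l'+o(\omega^{-s})\quad\text{in }L^2(\R),$$
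where
$$p_l(r)=-\frac{\theta\omega^{-s}}{2\pi}\int\varphi(\xi)\,e^{i\Theta_l(\omega\xi)-2i\omega\xi r}\,d\xi .$$

By \eqref{cubic}, the phase $\Theta_l(\omega\xi)-\Theta_l'(0)\omega\xi$ has derivative $O(K^3)$ for $|\xi|\le1$. The Fourier transform maps $H^1$ into $L^1$, so $\norm{p_l'}_{L^1}\le C(K)\omega^{-s}$. Since $\beta^{(l)}$ is supported in a fixed interval, it satisfies the same bound. Lemma \ref{lem:synth}(iii) now gives
$$\tfrac12\log\sigma_l(r_0+r)=\int_{-\infty}^{r_0+r}q_l=p_l(-3\ell/2)-p_l(r)+o(\omega^{-s}),$$
uniformly for $r\in[-3\ell/2,5\ell/2]$.

For the first bump, $p_1(0)=-\theta\omega^{-s}/(2\pi)$ and $p_1(-3\ell/2)=o(\omega^{-s})$. For the second, \eqref{cubic} and van der Corput's lemma with third derivatives give $|p_2|\le C\theta\omega^{-s}/K$, where $C$ is independent of $K$. The gratings have amplitude $O(k/\Omega)=o(\omega^{-s})$. Fix $K$ large. Then for large $k$,
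$$\norm{c^{(1)}-1}_{L^\infty}\ge\theta\omega^{-s}/4,\qquad\norm{c^{(2)}-1}_{L^\infty}\le\theta\omega^{-s}/8 .$$
Hence $\norm{c^{(1)}-c^{(2)}}_{L^\infty}\ge\theta\omega^{-s}/8\asymp k^{-\gamma(s)}$. Choosing $k\asymp|\log\epsilon|$ so that $C\delta\le\epsilon$ completes the proof.
\end{proof}

\end{document}
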